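\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\dist{\mathop{\rm {dist}}\nolimits}
\def\rank{\mathop{\rm {rank}}\nolimits}
\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}

\begin{document}
\title[$C^*$-algebras of self-similar sets]
{Classification and range of the $C^*$-algebras of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma$ be a system of proper contractions whose self-similar set $K$
is not a point. We show that the Kajiwara--Watatani algebras
$\cO_\gamma(K)$ are exactly the unital Kirchberg algebras satisfying the
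UCT. Suppose that $\gamma$ satisfies the open set condition, or consists of
distinct injective affine maps, and let $B$ be its branch set. Then
$\cO_\gamma(K)$ is a Cuntz algebra if $B$ is empty, and is unitally
$KK$-equivalent to $C(B)$ otherwise. The algebras of the second kind are
exactly those in which the unit generates an infinite cyclic direct summand
of $K_0$. All of them occur in a single one-parameter family of systems of
similitudes of $\R^{10}$ with the open set condition. For the proof we
construct a self-similar set in $\R^{n+3}$ which has every compact subset of
$[0,1]^n$ as a section.
\end{abstract}

\section{Introduction}
A system of contractions is a model of the full shift in which some
sequences have been glued together, and one would like to know how much of
the gluing a $C^*$-algebra can see. The most obvious algebra sees none of it:
it is always a Cuntz algebra, by Pinzari-Watatani-Yonetani \cite{PWY}. See
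also Ionescu \cite{Io}. Kajiwara and Watatani \cite{KW} introduced a finer
algebra, and found in examples that its K-theory responds to the branched
points. In this paper we determine what their algebra remembers of the
system, and which $C^*$-algebras their construction produces.

Let $\gamma=(\gamma_1,\dots,\gamma_N)$ be a system of proper contractions
with self-similar set $K$, which we assume is not a point. The algebra
$\cO_\gamma(K)$ is the Cuntz-Pimsner algebra of the bimodule of continuous
functions on the union of the cographs of the $\gamma_i$. Suppose first that
no two of the maps agree on a non-empty open subset of $K$. This holds under
the open set condition, and also for distinct injective affine maps with
arbitrary overlaps. Let $B$ be the set of points of the form
$\gamma_i(y)=\gamma_j(y)$ with $i\ne j$. If $B$ is empty, then
$\cO_\gamma(K)\cong\cO_N$ by \cite{KW}. We show in Theorem \ref{thm:K} that
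in every other case
\[
 \bigl(K_0(\cO_\gamma(K)),\,[1],\,K_1(\cO_\gamma(K))\bigr)
 \ \cong\ \bigl(K^0(B),\,[1],\,K^1(B)\bigr),
\]
and that this is a complete invariant. Thus one branched point is enough to
make the algebra forget both the number $N$ and the topology of $K$.

The range of the invariant is then a problem in fractal geometry. For
Euclidean similitudes, $B$ is a finite union of copies of affine sections
of $K$, and the system is given by finitely many real numbers. One might
expect few possibilities. We show that there is no restriction at all: there
is one self-similar set in $\R^{n+3}$, generated by homotheties with the
open set condition, which has \emph{every} compact subset of $[0,1]^n$ among
its parallel sections (Theorem \ref{thm:universal}). It follows that the
algebras occurring under the open set condition are precisely the Cuntz
algebras $\cO_N$ and the unital UCT Kirchberg algebras which embed unitally
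in $\cO_\infty$. All algebras of the second kind are obtained from one
system of similitudes of $\R^{10}$ by translating one of its maps along a
segment (Theorem \ref{thm:osc}). Finally, if two maps may agree on an open
set, then the remaining restriction disappears, and every unital UCT
Kirchberg algebra is of the form $\cO_\gamma(K)$ (Theorem \ref{thm:all}).

In the analogy proposed in \cite{KW}, self-similar sets correspond to Julia
sets of rational functions. On that side the K-theory was computed by
Nekrashevych \cite{Ne} for hyperbolic post-critically finite functions and
by Hume \cite{Hu} in general. The groups there are finitely generated, so
only countably many algebras occur. On the side of self-similar sets, the
earlier computations known to us treat particular systems \cite{KW}, or the
cores of particular systems with finite branch set \cite{KW2}. The set $B$ is
also known to parametrize the extreme KMS states at low temperature, by
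Izumi-Kajiwara-Watatani \cite{IKW}. Systems with large overlaps were studied
by Mundey \cite{Mu} and by Mampusti-Mundey-Seaton \cite{MMS}.

Models for all UCT Kirchberg algebras have been built from graphs and
topological graphs by Spielberg \cite{Sp} and Katsura \cite{Ka}. Models with
the K-theory of a prescribed space appear in Evington-Sibbel \cite{ES} and
Deeley-Putnam-Strung \cite{DPS}. Those constructions may take an infinite
graph or the space itself as input, while in Theorem \ref{thm:osc} the only
input is a translation. The use of positive relations in Section 6 is in the
spirit of Szyma\'nski \cite{Sz}.

We also note that finite automata were encoded in affine systems by Dube
\cite{Du} and Jolivet-Kari \cite{JK} in order to prove undecidability
results. Fornasiero-Hieronymi-Walsberg \cite{FHW} showed that every compact
set can be obtained from a given fractal by finitely many Boolean operations,
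products and linear maps. In Theorem \ref{thm:universal} a single section
suffices. Its proof combines an automaton with the device of Erd\H{o}s
\cite{Er} of splitting the digits of a number into long alternating blocks.
See Nakajima-Watanabe \cite{NW} on the topology of the sections of a
classical fractal.

\section{Self-similar sets and branch sets}
Throughout the paper a {\it system} is a family
$\gamma=(\gamma_1,\dots,\gamma_N)$, $N\ge2$, of maps on a compact metric
space $(K,d)$ with more than one point, such that $K=\bigcup_i\gamma_i(K)$
and
\[
 c\,d(x,y)\le d(\gamma_i(x),\gamma_i(y))\le c'\,d(x,y)
\]
for some constants $0<c\le c'<1$. For a word $w=(w_1,\dots,w_k)$ put
$\gamma_w=\gamma_{w_1}\circ\dots\circ\gamma_{w_k}$. The diameter of
$\gamma_w(K)$ tends to zero uniformly as the length of $w$ grows. Hence every
non-empty open set contains some $\gamma_w(K)$, and $K$ has no isolated
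points. The {\it open set condition} asks for a non-empty open set
$V\subset K$ such that the $\gamma_i(V)$ are disjoint subsets of $V$.

Let $A=C(K)$, $\cG=\bigcup_i\{(\gamma_i(y),y);\,y\in K\}$ and $X=C(\cG)$.
Then $X$ is a Hilbert bimodule over $A$ with
\begin{align*}
 (a\cdot\xi\cdot b)(x,y)&=a(x)\xi(x,y)b(y),\\
 (\xi|\eta)_A(y)&=\sum_{i=1}^N\overline{\xi(\gamma_i(y),y)}\,
 \eta(\gamma_i(y),y).
\end{align*}
Its Cuntz-Pimsner algebra is $\cO_\gamma(K)$. It is generated by $A$ and
operators $S_\xi$, $\xi\in X$, and we also write $S_\xi$ for
$\xi\in X^{\otimes k}$, where $X^{\otimes0}=A$. Let $I$ be the ideal of those
$a\in A$ which act on $X$ from the left by compact operators, and let
$\iota:I\to A$ be the inclusion. Put $\beta_i(a)=a\circ\gamma_i$. Statements
of \cite{KW} are quoted with the numbers of the arXiv version.

A {\it Kirchberg algebra} is a separable, nuclear, simple, purely infinite
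$C^*$-algebra. By the theorem of Kirchberg and Phillips \cite{Ki}, \cite{Ph},
the unital Kirchberg algebras satisfying the Universal Coefficient Theorem
(UCT) are classified by the triple $(K_0,[1],K_1)$.

\medskip
\noindent
{\bf Definition.} For $i\ne j$ put
$C_{ij}=\{y\in K;\ \gamma_i(y)=\gamma_j(y)\}$. The {\it branch set} of
$\gamma$ is the compact set
\[
 B=\bigcup_{i\ne j}\gamma_i(\partial C_{ij}),
\]
where the boundary is taken in $K$. We call $\gamma$ {\it thin} if every
$C_{ij}$ has empty interior. In that case
$B=\bigcup_{i\ne j}\gamma_i(C_{ij})$, as in \cite{KW}.

\begin{lemma}\label{lemma:thin}
A system is thin if it satisfies the open set condition. It is also thin if
$K\subset\R^d$ and the $\gamma_i$ are restrictions of injective affine maps
which are pairwise distinct on $K$.
\end{lemma}

\begin{proof}
If $C_{ij}$ has interior, then it contains some $\gamma_w(K)$. In the first
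case $\gamma_w(V)\subset V\cap C_{ij}$, so $\gamma_i(V)$ meets $\gamma_j(V)$.
In the second case $\gamma_w$ maps the affine hull of $K$ injectively into
itself, hence onto itself. So $\gamma_w(K)$ and $K$ have the same affine
hull, and $\gamma_i=\gamma_j$ on $K$. Both conclusions are excluded.
\end{proof}

Let $[X]\in KK(I,A)$ be the class of $X$ with the left action restricted to
$I$. Put $O_i=K\setminus\bigcup_{j<i}C_{ij}$.

\begin{lemma}\label{lemma:class}
For any system we have $I=C_0(K\setminus B)$. The formula
$\kappa_i(a)=1_{O_i}\beta_i(a)$ defines a homomorphism $\kappa_i:I\to A$, and
$[X]=\sum_i[\kappa_i]$. If the system is thin, then
$\kappa_i=\beta_i\circ\iota$.
\end{lemma}

\begin{proof}
For $(x,y)\in\cG$ let $L(x,y)=\{i;\ \gamma_i(y)=x\}$ and $e(x,y)=\#L(x,y)$.
At nearby points of $\cG$ the set $L$ is contained in $L(x,y)$. It is
constant near $(x,y)$ if and only if $y$ is interior to $C_{ij}$ for all
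$i\ne j$ in $L(x,y)$. Thus the discontinuities of $e$ are the points
$(\gamma_i(y),y)$ with $y\in\partial C_{ij}$; compare \cite[Section 2]{MMS}.
By \cite[Corollary 3.12]{MT} or \cite[Section 4]{IKW}, $I$ consists of the
functions vanishing at the first coordinates of the discontinuities of $e$.
This is the first assertion. Since $\partial O_i\subset\gamma_i^{-1}(B)$, the
function $\kappa_i(a)$ is continuous for $a\in I$.

The class $[X]$ is represented by the essential submodule $IX=C_0(\cG')$,
where $\cG'=\{(x,y)\in\cG;\ x\notin B\}$. As $L$ is locally constant on
$\cG'$, the sets $\cG_i=\{(x,y)\in\cG';\ \min L(x,y)=i\}$ form a clopen
partition of $\cG'$. The second coordinate maps $\cG_i$ homeomorphically onto
$O_i\setminus\gamma_i^{-1}(B)$. Therefore
$\xi\mapsto(\sqrt e\,\xi|_{\cG_i})_i$ is a unitary bimodule map from $IX$
onto $\bigoplus_i\kappa_i(I)A$, and $[X]=\sum_i[\kappa_i]$. In the thin case
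$K\setminus O_i\subset\gamma_i^{-1}(B)$, which gives the last assertion.
\end{proof}

The next proposition is proved in \cite{KW} under the open set condition, and
general criteria for simplicity are in \cite{MT}. We need it without any
separation condition, so we include a short variant of the argument of
\cite{KW}.

\begin{prop}\label{prop:kirchberg}
For any system, $\cO_\gamma(K)$ is a unital Kirchberg algebra satisfying the
UCT.
\end{prop}

\begin{proof}
Separability, nuclearity and the UCT are \cite[Proposition 3.8]{KW}. It
remains to find, for each non-zero positive $p\in\cO_\gamma(K)$, an element
$z$ such that $z^*pz$ is invertible. Let ${\mathbb E}$ be the faithful
conditional expectation given by the gauge action, and normalize $p$ so that
$\|{\mathbb E}(p)\|=1$. Choose a positive element $q$ with $\|p-q\|<1/10$
which is a finite sum of terms $S_\xi S_\eta^*$ with $\xi\in X^{\otimes k}$,
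$\eta\in X^{\otimes l}$ and $k,l\le n$. Then ${\mathbb E}(q)$ acts on
$X^{\otimes n}$ as a positive operator of the same norm \cite{Pi}. So there
is $\zeta\in X^{\otimes n}$ with $\|\zeta\|\le1$ such that
$a=S_\zeta^*{\mathbb E}(q)S_\zeta\in A$ has norm greater than $8/10$. We have
\[
 S_\zeta^*qS_\zeta=a+\sum_{j=1}^n(S_{\xi_j}+S_{\xi_j}^*)
 \qquad\text{for some }\xi_j\in X^{\otimes j}.
\]
Each $\gamma_w$ has only one fixed point, and $K$ has no isolated points.
Hence there is $y$ with $a(y)>8/10$ and an open neighbourhood $W$ of $y$ with
$\gamma_w(W)\cap W=\emptyset$ for all words $w$ of length $1,\dots,n$. Take
$f\in A$ supported in $W$ with $0\le f\le1$ and $f(y)=1$. The description of
$X^{\otimes j}$ as functions on paths \cite[Proposition 2.2]{KW} gives
$f\cdot\xi_j\cdot f=0$. Thus $fS_\zeta^*qS_\zeta f=f^2a$.

By \cite[Lemma 3.4]{KW}, which assumes no separation condition, there is $u$
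in some $X^{\otimes k}$ with $S_u^*f^2aS_u=1$ and
$\|u\|^2\le(\|f^2a\|-1/10)^{-1}\le10/7$. For $z=S_\zeta fS_u$ we get
$\|z^*pz-1\|\le1/7$.
\end{proof}

We recall the result of Pimsner \cite[Section 4]{Pi} in the form we use. The
inclusion of $A$ in the Toeplitz algebra of $X$ is a $KK$-equivalence. The
kernel of the quotient map onto $\cO_\gamma(K)$ is Morita equivalent to $I$,
and under these identifications its inclusion is $[\iota]-[X]$. The extension
is semisplit by nuclearity. So, with $S$ denoting suspension,
\begin{equation}\label{eq:triangle}
 I\xrightarrow{\ [\iota]-[X]\ }A\longrightarrow\cO_\gamma(K)
 \longrightarrow SI
\end{equation}
is an exact triangle in the triangulated category $KK$ of Meyer-Nest
\cite{MN}. The second arrow is the inclusion.

\section{K-theory and classification}
We write $K^*(K)=K^0(K)\oplus K^1(K)$, and use the same letter for a
homomorphism and for the map it induces on K-theory. An endomorphism $P$ of an
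abelian group is {\it locally nilpotent} if every element is annihilated by
some power of $P$. Then $1-P$ is an automorphism.

\begin{lemma}\label{lemma:small}
For every $x\in K^*(K)$ there is $k$ such that $\gamma_w^*x\in\Z[1]$ for all
words $w$ of length $k$.
\end{lemma}

\begin{proof}
Let $v$ be a projection or a unitary in a matrix algebra over $A$. It is
uniformly continuous on $K$. So for all sufficiently long $w$, the function
$v\circ\gamma_w$ is at distance less than $1$ from a constant projection or
unitary, and has the same class.
\end{proof}

\begin{thm}\label{thm:K}
Let $\gamma$ be a thin system of $N$ maps with branch set $B$. If
$B=\emptyset$, then $\cO_\gamma(K)\cong\cO_N$. If $B\ne\emptyset$, then there
is a $KK$-equivalence from $C(B)$ to $\cO_\gamma(K)$ which sends $[1]$ to
$[1]$. In particular
\[
 \bigl(K_0(\cO_\gamma(K)),[1],K_1(\cO_\gamma(K))\bigr)
 \cong\bigl(K^0(B),[1],K^1(B)\bigr).
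\]
\end{thm}

\begin{proof}
If $B=\emptyset$, the cographs are disjoint, and the assertion is
\cite[Proposition 4.1]{KW}. Otherwise fix $b\in B$ and let $\epsilon_b:A\to A$
be the homomorphism $a\mapsto a(b)1$. In $KK(A,A)$ put
\[
 Q=\sum_{i=1}^N[\beta_i],\qquad P=Q-N[\epsilon_b].
\]
Since $\epsilon_b$ vanishes on $I$, Lemma \ref{lemma:class} gives
\begin{equation}\label{eq:factor}
 [\iota]-[X]=(1-Q)\circ[\iota]=(1-P)\circ[\iota].
\end{equation}
On K-theory, $P[1]=0$, while $Q$ preserves $\Z[1]$ and $\epsilon_b$ takes
values in $\Z[1]$. By induction,
\[
 P^{k+1}x=PQ^kx=P\sum_{w\in\{1,\dots,N\}^k}\gamma_w^*x ,
\]
and this is zero for a suitable $k$ by Lemma \ref{lemma:small}. Hence $1-P$
induces an automorphism of $K_*(A)$ which fixes $[1]$. By the UCT \cite{RS},
it is a $KK$-equivalence.

Let $r:A\to C(B)$ be the restriction map. The extension
$0\to I\to A\to C(B)\to0$ gives an exact triangle whose first arrow is
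$[\iota]$. By \eqref{eq:factor}, the pair $(1_I,1-P)$ is an isomorphism from
this arrow to the first arrow of \eqref{eq:triangle}. It extends to an
isomorphism of triangles. Thus there is an invertible
$\theta\in KK(C(B),\cO_\gamma(K))$ such that $\theta\circ[r]$ is $1-P$
followed by the inclusion of $A$. Applying this identity to $[1]$ gives
$\theta[1]=[1]$.
\end{proof}

\begin{cor}
Two thin systems give isomorphic $C^*$-algebras if and only if one of the
following holds:
\begin{enumerate}
\item Both branch sets are empty, and the numbers of maps are equal.
\item Both branch sets are non-empty, and their triples $(K^0,[1],K^1)$ are
isomorphic.
\end{enumerate}
In particular, the algebra depends only on the homotopy type of the branch
set when this set is non-empty.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:K}, Proposition \ref{prop:kirchberg} and the
Kirchberg-Phillips theorem. The unit has order $N-1$ in $K_0(\cO_N)$, and has
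infinite order in $K^0(B)$ if $B\ne\emptyset$.
\end{proof}

\section{A universal self-similar set}
This section uses no operator algebras. Fix $n\ge1$, and put $m=20$ and
$D=\{0,\dots,m-1\}^n$. We shall construct a self-similar set in
$\R^n\times\R^2\times\R$ which runs a program on the base $m$ digits of a
point $x\in[0,1]^n$. The last coordinate holds the program and one bit of
memory. The two middle coordinates are registers. At any time one of them
records the digits of $x$, while the other plays back digits recorded earlier.

Let $T_j=10^j$ for $j\ge0$. The integers $k$ with $T_j\le k<T_{j+1}$ form the
$j$-th {\it epoch}. Let $\varepsilon(k)\in\{0,1\}$ be the parity of the epoch
containing $k$. Fix a map $\alpha:\{1,2,\dots\}\to D$ which takes each value
at infinitely many even and at infinitely many odd integers. For $a\in D$ and
$\varepsilon\in\{0,1\}$ put
\[
 t_a^\varepsilon=\sum_{\substack{j\ge1,\ \alpha(j)=a\\
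 j\not\equiv\varepsilon\ (2)}}m^{-3T_j}.
\]
For a sequence ${\bf a}=(a_i)_{i\ge1}$ in $D$, define
\[
 Z^\varepsilon({\bf a})=\sum_{i\,:\,\varepsilon(i)=\varepsilon}
 t^\varepsilon_{a_i}\,m^{-i}\ \in\ [0,1).
\]

\begin{lemma}\label{lemma:replay}
Let $1\le i<T_j$ and $j\not\equiv\varepsilon(i)\pmod2$. In every base $m$
expansion of $Z^{\varepsilon(i)}({\bf a})$, the digit in place $3T_j+i$ is
$1$ if $a_i=\alpha(j)$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Put $\varepsilon=\varepsilon(i)$ and $T=T_j$. We have
$Z^\varepsilon({\bf a})=\sum_ln_lm^{-l}$, where $n_l\le l$ is the number of
pairs $(i',j')$ with
\[
 \varepsilon(i')=\varepsilon,\quad j'\not\equiv\varepsilon\ (2),\quad
 \alpha(j')=a_{i'},\quad i'+3T_{j'}=l.
\]
Consider such a pair with $3T<l\le8T$. Clearly $j'\le j$. The number $i'$
does not lie in the $j$-th epoch, because $\varepsilon(i')=\varepsilon$. As
$i'<10T$, this forces $i'<T$, and hence $j'=j$. Therefore $n_l\le1$ for
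$3T<l<4T$, and $n_l=0$ for $4T\le l\le8T$. Moreover, for $k=3T+i$ the number
$n_k$ is the digit asserted in the lemma. Now
\[
 r:=\sum_{l>k}n_lm^{k-l}\le\frac1{m-1}+\sum_{l>8T}l\,m^{4T-l}<1.
\]
Also $r>0$, since $i'=i$ belongs to infinitely many pairs. So
$m^kZ^\varepsilon({\bf a})$ is a multiple of $m$ plus $n_k+r$, and is not an
integer. Hence the $k$-th digit of any expansion is $n_k$.
\end{proof}

An {\it instruction} is a pair $p=(\varepsilon,o)$ with
$\varepsilon\in\{0,1\}$ and
$o\in\{\mathrm{wait},\mathrm{test},\mathrm{close}\}$. Fix a bijection $\nu$
from the six instructions onto $\{1,4,7,10,13,16\}$. A {\it letter} is a tuple
\[
 e=(a,d^0,d^1,p,f),\qquad a\in D,\quad d^0,d^1\in\{0,\dots,m-1\},\quad
 f\in\{0,1\},
\]
where $p=(\varepsilon,o)$ is an instruction, and where we forbid the
combination $o=\mathrm{close}$, $f=1$. We call $f$ the {\it flag}. The
{\it next flag} of $e$ is
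\[
 f'=\begin{cases}
 1&\text{if }o=\mathrm{close},\\
 0&\text{if }o=\mathrm{test}\text{ and }d^{1-\varepsilon}\ne1,\\
 f&\text{otherwise}.
 \end{cases}
\]
Define a vector $c(e)\in\R^{n+3}$ and a homothety $\sigma_e$ by
\begin{align*}
 c(e)&=\bigl(a,\ \ d^0-\delta_{\varepsilon,0}\,t_a^0,\ \
 d^1-\delta_{\varepsilon,1}\,t_a^1,\ \ \nu(p)+mf-f'\bigr),\\
 \sigma_e(v)&=(v+c(e))/m .
\end{align*}
Let $\Xi$ be the self-similar set of $(\sigma_e)_e$. It consists of the sums
$\sum_{i\ge1}c(e_i)m^{-i}$ over all sequences of letters.

For letters $e_1,\dots,e_k$, the last coordinate of
$\sum_{i=1}^kc(e_i)m^{-i}$ is
\begin{equation}\label{eq:last}
 f_1+\sum_{i=1}^k\bigl(\nu(p_i)+f_{i+1}-f_i'\bigr)m^{-i},
\end{equation}
where $f_{k+1}=0$. The same formula holds for $k=\infty$. The coefficients
lie in $\{0,\dots,17\}$, so the value of \eqref{eq:last} determines $f_1$ and
all the coefficients. By the choice of $\nu$, it then determines every $p_i$
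and every difference $f_{i+1}-f'_i$.

\begin{lemma}\label{lemma:V0}
There is a bounded open set $V_0\subset\R^{n+3}$ which meets $\Xi$ and such
that the sets $\sigma_e(V_0)$ are disjoint subsets of $V_0$.
\end{lemma}

\begin{proof}
We claim that for distinct words $e_1\dots e_k$, the vectors
$\sum_ic(e_i)m^{k-i}$ differ by at least $1$ in some coordinate. Suppose that
two such vectors differ by less than $1$ in every coordinate. The first $n$
coordinates and the last one are integers, so they are equal. Hence the two
words have the same $a_i$, $p_i$, $f_1$ and $f_{i+1}-f_i'$. The terms
involving $t_a^\varepsilon$ then cancel, so the middle coordinates differ by
integers, and the words have the same $d_i^0$ and $d_i^1$. Since $f_i'$ is a
function of $f_i,p_i,d_i^0,d_i^1$, the flags agree by induction. This proves
the claim.

It follows that a ball of radius $m^{-k}$ meets a bounded number of the sets
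$\sigma_{e_1}\circ\dots\circ\sigma_{e_k}(\Xi)$. So the self-similar measure
with equal weights gives mass $O(r^s)$ to balls of radius $r$, where $s$ is
the similarity dimension. Therefore $\Xi$ has positive $s$-dimensional
Hausdorff measure. By the theorem of Schief \cite{Sc}, this implies the open
set condition with an open set meeting $\Xi$. We make that set bounded by
intersecting it with a large open ball which every $\sigma_e$ maps into
itself.
\end{proof}

\begin{thm}\label{thm:universal}
The set $\Xi\subset\R^{n+3}$ is generated by finitely many homotheties of
ratio $1/20$ satisfying the open set condition. For every compact set
$E\subset[0,1]^n$ there is $y\in[1,2]$ such that
\[
 E=\{x\in\R^n;\ (x,0,0,y)\in\Xi\}.
\]
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{lemma:V0}. Call a non-empty word
$w=(w_1,\dots,w_\ell)$ over $D$ {\it forbidden} if the closed cube
$\sum_iw_im^{-i}+[0,m^{-\ell}]^n$ is disjoint from $E$. Since $E$ is closed, a
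point $\sum_ia_im^{-i}$ lies in $E$ if and only if the sequence ${\bf a}$ does
not begin with a forbidden word.

We define instructions $p_k=(\varepsilon(k),o_k)$, $k\ge1$. Enumerate the
forbidden words and treat them in turn. For the word $w$ choose
$j_1<\dots<j_\ell$, larger than all indices chosen before, such that
\[
 T_{j_i}>i,\qquad j_i\not\equiv\varepsilon(i)\pmod2,\qquad\alpha(j_i)=w_i.
\]
Put $o_k=\mathrm{test}$ for $k=3T_{j_i}+i$, $i=1,\dots,\ell$, and put
$o_k=\mathrm{close}$ for $k=4T_{j_\ell}$. At all places which are never used,
put $o_k=\mathrm{wait}$. Let
\[
 y=1+\sum_{k\ge1}\nu(p_k)m^{-k}.
\]

Consider a sequence of letters $(e_k)$. By \eqref{eq:last}, the last
coordinate of $\sum_kc(e_k)m^{-k}$ is $y$ if and only if $e_k$ has instruction
$p_k$ for all $k$, and
\begin{equation}\label{eq:run}
 f_1=1,\qquad f_{k+1}=f_k'\quad(k\ge1).
\end{equation}
In that case the middle coordinates vanish if and only if $(d_k^\varepsilon)_k$
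is an expansion of $Z^\varepsilon({\bf a})$ for $\varepsilon=0,1$. So
$(x,0,0,y)\in\Xi$ if and only if there are an expansion ${\bf a}$ of $x$ and
expansions of $Z^0({\bf a})$ and $Z^1({\bf a})$ such that the flag defined by
\eqref{eq:run} is $0$ at every close instruction.

The flag is $1$ when the first test for a forbidden word $w$ is reached. The
$i$-th test for $w$ takes place at $k=3T_{j_i}+i$, and it reads the register
$1-\varepsilon(k)=\varepsilon(i)$. By Lemma \ref{lemma:replay}, it leaves the
flag unchanged if $a_i=w_i$, and sets it to $0$ otherwise. Thus the flag is
$1$ at the close instruction for $w$ exactly when ${\bf a}$ begins with $w$.
Therefore $(x,0,0,y)\in\Xi$ if and only if $x$ has an expansion which begins
with no forbidden word, that is, if and only if $x\in E$.
\end{proof}

\section{The range under the open set condition}
We first turn sections into branch sets.

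\begin{prop}\label{prop:family}
For every $n\ge1$ there is a family $\gamma^y$, $y\in[1,2]$, of systems of
similitudes of $\R^{n+4}$, with self-similar sets $K_y$, which has the
following properties:
\begin{enumerate}
\item Only the translation part of one map depends on $y$.
\item Each $\gamma^y$ satisfies the open set condition in $K_y$.
\item Every compact subset of $[0,1]^n$ is similar to the branch set of some
$\gamma^y$.
\end{enumerate}
\end{prop}

\begin{proof}
Write the points of $\R^{n+4}$ as $(v,s)$ with
$v=(x,z^0,z^1,\lambda)\in\R^{n+3}$. Let $V=V_0\times(0,1)$, with $V_0$ as in
Lemma \ref{lemma:V0}, and fix $v_0\in V_0$. Put
\begin{align*}
 \tilde\sigma_e(v,s)&=(\sigma_e(v),s/m),\\
 g(v,s)&=(v_0,1/2)+r\,(v,s),\\
 R_y(x,z^0,z^1,\lambda,s)&=(x,-z^0,-z^1,2y-\lambda,-s).
\end{align*}
Here $r>0$ is so small that $g(\overline V)$ and $gR_y(\overline V)$ lie in
$V_0\times(1/4,3/4)$ for all $y\in[1,2]$. Let $\gamma^y$ consist of all
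$\tilde\sigma_e$ together with $g$ and $gR_y$. Then (1) is clear.

The sets $\tilde\sigma_e(V)$ are disjoint and lie in $\{s<1/m\}$. The set
$gR_y(V)$ lies in $\{1/4<s<1/2\}$, and $g(V)$ lies in $\{s>1/2\}$. All of them
are contained in $V$. Hence $K_y\subset\overline V$ and $g(K_y)\subset V$. So
$V\cap K_y$ is non-empty, and it gives (2).

A point of $K_y$ whose address involves $g$ or $gR_y$ has $s>0$. Thus
$K_y\cap\{s=0\}=\Xi\times\{0\}$. The maps $\tilde\sigma_e$ are distinct
translates of one another, and their images of $K_y$ are disjoint from those
of $g$ and $gR_y$. So the only coincidences are between $g$ and $gR_y$, and
they occur at the fixed points of $R_y$. The branch set is therefore
\[
 g\bigl(\{(x,0,0,y,0);\ (x,0,0,y)\in\Xi\}\bigr),
\]
and (3) follows from Theorem \ref{thm:universal}.
\end{proof}

The following construction is standard; see \cite[23.10]{Bl}. We recall it to
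keep track of the dimension.

\begin{lemma}\label{lemma:moore}
For any countable abelian groups $G_0$ and $G_1$ there is a non-empty compact
connected set $E\subset[0,1]^6$ with $\tilde K^0(E)\cong G_0$ and
$K^1(E)\cong G_1$.
\end{lemma}

\begin{proof}
Let $Y\subset\R^2$ be the Hawaiian earring. Then $\tilde K^0(Y)=0$, and
$K^1(Y)$ is free abelian with one generator for each circle. Given a countable
abelian group $G$, choose an injective endomorphism of $K^1(Y)$ with cokernel
$G$. Its matrix $(M_{ij})$ has finitely many non-zero entries in each column.
In the $i$-th circle choose disjoint closed arcs $Y_{ij}$, $j\ge1$, missing the
base point. Let $f:Y\to Y$ wind $Y_{ij}$ exactly $M_{ij}$ times around the
$j$-th circle when $M_{ij}\ne0$, and send everything else to the base point.
The composite of $f$ with the retraction onto any one circle is continuous,
since it involves finitely many arcs. So $f$ is continuous, and it induces
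$(M_{ij})$.

The mapping cone $Y_G$ of $f$ has $\tilde K^0(Y_G)\cong G$ and $K^1(Y_G)=0$.
It is realized in $\R^5$ as the union of $\{0\}\times Y\times\{1\}$ and
\[
 \bigl\{\bigl((1-|s|)v,\ \max(s,0)f(v),\ s\bigr);\ v\in Y,\ -1\le s\le1\bigr\}.
\]
Place $Y_{G_0}$ in $\R^5\times\{0\}$, and place the suspension of $Y_{G_1}$ in
the upper half space of $\R^6$ with its lower vertex on $Y_{G_0}$. A rescaled
translate of this wedge is the required set.
\end{proof}

\begin{thm}\label{thm:osc}
Let $\gamma^y$ be the family of systems in $\R^{10}$ given by Proposition
\ref{prop:family} for $n=6$. For a $C^*$-algebra ${\mathcal D}$ the following
are equivalent:
\begin{enumerate}
\item ${\mathcal D}\cong\cO_\gamma(K)$ for a thin system with non-empty branch
set.
\item ${\mathcal D}$ is a unital Kirchberg algebra satisfying the UCT, and
there is a homomorphism $\chi:K_0({\mathcal D})\to\Z$ with $\chi([1])=1$.
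\item ${\mathcal D}\cong\cO_{\gamma^y}(K_y)$ for some $y\in[1,2]$ for which
the branch set is non-empty.
\end{enumerate}
These algebras, together with the $\cO_N$ for $2\le N<\infty$, are exactly the
algebras of the systems satisfying the open set condition. They are also
exactly the algebras of the systems of distinct injective affine maps.
\end{thm}

\begin{proof}
Assume (1). By Proposition \ref{prop:kirchberg} and Theorem \ref{thm:K}, we
obtain (2) by taking for $\chi$ the rank at a point of $B$.

Assume (2). Take $E$ as in Lemma \ref{lemma:moore} for $G_0=\ker\chi$ and
$G_1=K_1({\mathcal D})$, and choose $y$ so that the branch set of $\gamma^y$ is
similar to $E$. Then $K_0({\mathcal D})=\Z[1]\oplus G_0$ and
$K^0(E)\cong\Z[1]\oplus G_0$. By Theorem \ref{thm:K}, ${\mathcal D}$ and
$\cO_{\gamma^y}(K_y)$ have the same invariant, and (3) follows from the
Kirchberg-Phillips theorem.

Lemma \ref{lemma:thin} shows that (3) implies (1). The last assertions follow
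from the same lemma and Theorem \ref{thm:K}, because $\cO_N$ is the algebra of
$N$ similitudes of the line with disjoint images.
\end{proof}

\noindent
{\bf Remark}. By the UCT and the existence theorem for homomorphisms in
\cite{Ki}, \cite{Ph}, the condition on $K_0$ in (2) is equivalent to the
existence of a unital embedding of ${\mathcal D}$ in $\cO_\infty$. We do not
claim that the dimensions $n+3$ and $10$ are the smallest possible.

\section{The range for arbitrary systems}
In this section we fix countable abelian groups $G_0$, $G_1$ and an element
$g\in G_0$, and construct a system whose algebra has the invariant
$(G_0,g,G_1)$. Two of its maps will agree on infinitely many clopen sets which
accumulate at one point. These sets encode the relations of $G_0$. The group
$G_1$ will come from a second pair of maps, as in Theorem \ref{thm:K}.

Let $\Sigma=\{0,1,2,3,4\}^{\N}$, where two sequences which first differ in
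place $k\ge1$ have distance $2^{-k}$. We identify a finite word with its
cylinder set, and write $[W]\in H:=C(\Sigma,\Z)$ for the characteristic
function of a clopen set $W$. Exponents denote repetition of a symbol.
Consider the set of words
\[
 {\mathcal T}=\{\text{empty word},\ 4\}\cup\{3\,1^k\,2;\ k\ge0\}.
\]
The functions $[t]$, $t\in{\mathcal T}$, are linearly independent. Let
$F\subset H$ be the group they generate, and let $F^+$ be the set of their
combinations with non-negative coefficients. Put $u=[\Sigma]$ and
$x_k=[3\,1^k\,2]$.

\begin{lemma}\label{lemma:relations}
There are $R_0,R_1,\ldots\in F^+$ such that the elements $u+R_k$ form a basis
of the kernel of a surjection $\pi:F\to G_0$ with $\pi(u)=g$.
\end{lemma}

\begin{proof}
Divide the basis of $F$ into pairs $(e_l,\bar e_l)$, $l\ge0$, with $e_0=u$.
Choose a surjection $\pi$ with $\pi(e_0)=g$ and $\pi(\bar e_l)=-\pi(e_l)$, and
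put $z_l=e_l+\bar e_l$. Then $\ker\pi$ is the direct sum of
$\bigoplus_l\Z z_l$ and the kernel of $\pi$ on $\bigoplus_l\Z e_l$. The latter
group is free. Adding multiples of the $z_l$ to the members of a basis of it,
we obtain a countably infinite basis of $\ker\pi$ which lies in $F^+$ and
contains $z_0$. Now add $z_0$ to all the other members of this basis.
\end{proof}

For each $k$ write $x_k+R_k=[t_1]+\dots+[t_r]$ with $t_i\in{\mathcal T}$,
repetitions being allowed. Choose distinct words $v_1,\dots,v_r$ of equal
length over $\{1,2\}$, and put
\[
 U_k=\bigsqcup_{i=1}^r v_it_i,\qquad U=\bigsqcup_{k\ge0}1^k\,2\,U_k .
\]
Thus $U$ is open, with boundary $\{1^\infty\}$. It is a disjoint union of
cylinders $vt$, where $v$ is a word over $\{1,2\}$ and $t\in{\mathcal T}$. We
call these cylinders the {\it pieces} of $U$. For each $\ell$, the set
$U\setminus1^\ell$ is a finite union of pieces.

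By Lemma \ref{lemma:moore}, choose $E\subset[0,1]^6$ with $\tilde K^0(E)=0$
and $K^1(E)\cong G_1$. Give $\Omega=[0,1]^6\times\Sigma\times[0,1]$ the sum
metric, and put
\begin{align*}
 h_3(x,\omega)&=\tfrac12\dist(\omega,\Sigma\setminus U),\\
 h_4(x,\omega)&=\tfrac12\min\{1,\dist((x,\omega),E\times\{0^\infty\})\}.
\end{align*}
Define $70$ maps on $\Omega$, in the following order:
\begin{align*}
 \gamma_a(x,\omega,s)&=\bigl((x+a)/2,\ 0\omega,\ s/2\bigr),
   &&a\in\{0,1\}^6,\\
 \gamma_j(x,\omega,s)&=\bigl(x/2,\ j\omega,\ s/2\bigr),&&j=1,2,3,4,\\
 \gamma_{j'}(x,\omega,s)&=\bigl(x/2,\ j\omega,\ (s+h_j(x,\omega))/2\bigr),
   &&j=3,4.
\end{align*}
Since $h_j$ is $1/2$-Lipschitz, each map multiplies distances by a factor
between $1/4$ and $3/4$. Let $K$ be the self-similar set. The projection
$K\to\Sigma$ is onto. We use it to regard subsets of $\Sigma$ as subsets of
$K$, and $H$ as a subring of $K^0(K)$. The fibre over $0^\infty$ is the cube
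$\Delta=[0,1]^6\times\{0^\infty\}\times\{0\}$, and we regard $E$ as a subset
of $\Delta$. The fibre over $1^\infty$ is the fixed point $c$ of $\gamma_1$.

The only non-empty coincidence sets are $C_{33'}=K\setminus U$, whose boundary
is $\{c\}$, and $C_{44'}=E$, which has empty interior. Hence
\[
 B=\{b\}\sqcup\gamma_4(E),\qquad\text{where }b=\gamma_3(c)=\gamma_{3'}(c).
\]
Fix $b'\in\gamma_4(E)$ and let $J=C_0(K\setminus\{b,b'\})\supset I$. The
points $b$ and $b'$ lie in disjoint clopen sets. So $K_1(J)=K^1(K)$, and
$K_0(J)$ is the subgroup of $K^0(K)$ of classes with rank zero at $b$ and $b'$.

The homomorphisms of Lemma \ref{lemma:class} are $\kappa_i=\beta_i|_I$ for
$i\ne3'$, and $\kappa_{3'}=1_U\beta_{3'}|_I$. The same formulas define
homomorphisms $J\to A$. Let $\Lambda:K_*(J)\to K^*(K)$ be the sum of the maps
they induce. Then on K-theory
\begin{equation}\label{eq:throughJ}
 [\iota]-[X]\ \text{ is the composite }\
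 K_*(I)\longrightarrow K_*(J)\xrightarrow{\ 1-\Lambda\ }K^*(K).
\end{equation}
The cylinders $3\,1^\ell$ shrink to $b$, so every $x\in K_*(J)$ comes from the
ideal of functions in $J$ which vanish on one of them. Therefore
\begin{equation}\label{eq:Lambda}
 \Lambda x=\sum_{i\ne3'}\beta_ix+[U\setminus1^\ell]\cdot\beta_{3'}x
 \qquad\text{for all large }\ell .
\end{equation}

Let $b_k=\gamma_3\gamma_1^k\gamma_2(c)$. These points lie in the cylinders
$3\,1^k\,2$ and converge to $b$. For $x\in K^0(K)$ with rank function
$r:K\to\Z$, put
\[
 \rho x=r(b)\,u+(r(b')-r(b))[4]+\sum_{k\ge0}(r(b_k)-r(b))\,x_k .
\]
The sum is finite because $r$ is locally constant. The element $\rho x\in F$
has the same rank as $x$ at $b$, $b'$ and all $b_k$, and $\rho$ is the
identity on $F$. Put $\rho=0$ on $K^1(K)$. Then $1-\rho$ maps $K^*(K)$ into
$K_*(J)$.

\begin{lemma}\label{lemma:nilpotent}
The endomorphism $\Lambda'=\Lambda(1-\rho)$ of $K^*(K)$ is locally nilpotent.
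\end{lemma}

\begin{proof}
Let $L_k$ be the set of $x\in K^*(K)$ such that $\gamma_w^*x\in H$ for all
words $w$ of length $k$ in the $70$ maps. The ring $H$ is invariant under
every $\beta_i$. So $L_k$ is an $H$-module containing $H$, and
$\beta_iL_k\subset L_{k-1}$. By \eqref{eq:Lambda} we have
$\Lambda'L_k\subset L_{k-1}$. Since $L_0=H$ and $\bigcup_kL_k=K^*(K)$ by Lemma
\ref{lemma:small}, it suffices to treat elements of $H$.

Let $H'\subset H$ be generated by all $[vt]$, where $v$ is a possibly empty
word over $\{1,2\}$ and $t\in{\mathcal T}$. For $j\in\{1,2\}$ we have
\begin{equation}\label{eq:shift}
 \rho[jvt]=0,\qquad\Lambda[jvt]=[vt],
\end{equation}
and $\Lambda'[t]=0$. So $\Lambda'$ preserves $H'$ and is locally nilpotent on
it.

Let $H_\ell\subset H$ be the group of functions of the first $\ell$ symbols.
Take $x\in H_\ell$ with $\ell\ge1$. The coefficient of $x_k$ in $\rho x$
vanishes unless $k+2\le\ell$. Hence $x'=(1-\rho)x$ lies in $H_\ell$, and
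$\beta_ix'\in H_{\ell-1}$ for all $i$. The last term of \eqref{eq:Lambda} for
$x'$ is a finite sum of products $[W]\cdot\beta_{3'}x'$, where $W$ is a piece
of $U$. If the word $W$ has length at most $\ell-1$, this product lies in
$H_{\ell-1}$. Otherwise $\beta_{3'}x'$ is constant on $W$, and the product
lies in $H'$. Thus $\Lambda'H_\ell\subset H_{\ell-1}+H'$. As
$H_0=\Z u\subset H'$, the lemma follows by induction on $\ell$.
\end{proof}

\begin{thm}\label{thm:all}
A $C^*$-algebra is isomorphic to $\cO_\gamma(K)$ for some system $\gamma$ if
and only if it is a unital Kirchberg algebra satisfying the UCT. The system
can always be chosen to consist of $70$ maps.
\end{thm}

\begin{proof}
By Proposition \ref{prop:kirchberg} and the Kirchberg-Phillips theorem, it
suffices to show that the system constructed above has the invariant
$(G_0,g,G_1)$.

We first study $1-\Lambda$. By Lemma \ref{lemma:nilpotent}, $1-\Lambda'$ is an
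automorphism of $K^*(K)$. In particular $1-\Lambda:K_1(J)\to K^1(K)$ is
bijective. Let $M$ be the kernel of $\rho$ in $K^0(K)$ and let
$F_0=\bigoplus_k\Z x_k$. Then
\[
 K^0(K)=F\oplus M,\qquad K_0(J)=F_0\oplus M .
\]
The automorphism $1-\Lambda'$ is the identity on $F$ and equals $1-\Lambda$ on
$M$. So $1-\Lambda$ is injective on $M$, and $K^0(K)=F\oplus(1-\Lambda)M$. Let
$\Phi$ be the projection onto $F$ for this last decomposition. The kernel and
the cokernel of $1-\Lambda:K_0(J)\to K^0(K)$ are then isomorphic to those of
$\Phi(1-\Lambda):F_0\to F$, the isomorphism of cokernels being induced by
$\Phi$.

By \eqref{eq:shift}, $\Phi[vt]=[t]$ for every word $v$ over $\{1,2\}$ and
every $t\in{\mathcal T}$. By \eqref{eq:Lambda},
$\Lambda x_k=[1^k\,2]+[1^k\,2\,U_k]$. Hence
\[
 \Phi(1-\Lambda)x_k=x_k-u-(x_k+R_k)=-(u+R_k).
\]
Lemma \ref{lemma:relations} now shows that $1-\Lambda$ is injective on
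$K_0(J)$ and has cokernel $G_0$, with $u=[1]$ mapped to $g$.

Next we compare $I$ with $J$. The quotient
$J/I=C_0(\gamma_4(E)\setminus\{b'\})$ has $K_0=0$ and $K_1\cong G_1$. The
restriction map $K_1(J)\to K_1(J/I)$ is zero, because it factors through $K^1$
of the contractible set $\gamma_4(\Delta)$. So $K_1(I)\to K_1(J)$ is
bijective, and there is an exact sequence
\[
 0\longrightarrow G_1\longrightarrow K_0(I)\longrightarrow K_0(J)
 \longrightarrow0 .
\]
By \eqref{eq:throughJ}, the map $[\iota]-[X]$ is bijective on $K_1$, and on
$K_0$ it has kernel $G_1$ and cokernel $G_0$. The six-term exact sequence of
\eqref{eq:triangle} gives $K_0(\cO_\gamma(K))\cong G_0$, with $[1]$
corresponding to $g$, and $K_1(\cO_\gamma(K))\cong G_1$.
\end{proof}

\section{Examples}
For a thin system, Theorem \ref{thm:K} identifies the algebra as soon as the
branch set is known. No knowledge of $K^*(K)$ is needed.

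\medskip
\noindent
{\bf Example 7.1.} (finite branch sets)
If a thin system has exactly $r\ge1$ branched points, then $K_0=\Z^r$,
$[1]=(1,\dots,1)$ and $K_1=0$. For $r=1$ the algebra is $\cO_\infty$, as was
found for the tent map in \cite[Example 4.3]{KW}. The modified Sierpinski
gasket of \cite[Example 4.5]{KW} has $r=3$. Two distinct similitudes of the
line agree at no more than one point. So every system of distinct similitudes
of the line, whatever its overlaps, gives either $\cO_N$ or one of these
algebras.

\medskip
\noindent
{\bf Example 7.2.} (Sierpinski carpet)
For the modified carpet system $(\gamma_1',\dots,\gamma_8')$ of
\cite[Example 4.6]{KW}, it was shown there that $K_0$ has an element of
infinite order. The branch set is a disjoint union of four arcs. Hence
$K_0=\Z^4$, $[1]=(1,1,1,1)$ and $K_1=0$. The algebra is therefore isomorphic
to that of the inverse branches of the full zigzag map of $[0,1]$ with five
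laps.

\medskip
\noindent
{\bf Example 7.3.} (folded cubes)
Let $\psi_1,\dots,\psi_q$ be the inverse branches of the full zigzag map with
$q\ge2$ laps of equal length. For $d\ge2$ consider the $q^d$ maps
$\psi_{i_1}\times\dots\times\psi_{i_d}$ on $[0,1]^d$. The branch set consists
of the points with some coordinate in $\{1/q,\dots,(q-1)/q\}$. It is homotopy
equivalent to a wedge of $(q-2)^d$ spheres of dimension $d-1$. Thus
\[
 (K_0,K_1)=\begin{cases}
 (\Z,\ \Z^{(q-2)^d})&\text{if $d$ is even},\\
 (\Z^{1+(q-2)^d},\ 0)&\text{if $d$ is odd}.
 \end{cases}
\]
For $q=2$ we get $\cO_\infty$ in every dimension.

\medskip
\noindent
{\bf Example 7.4.} (solenoids)
Let $E\subset[0,1]^3$ be a solenoid with $K^1(E)={\mathbb Q}$. Proposition
\ref{prop:family} gives a system of similitudes of $\R^7$ which satisfies the
open set condition and has $K_0=\Z$ and $K_1={\mathbb Q}$. Other solenoids
give all the non-zero subgroups of ${\mathbb Q}$. So this one family already
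contains continuum many non-isomorphic algebras.

\medskip
\noindent
{\bf Example 7.5.} (algebras which need large overlaps)
The algebra $M_2(\cO_\infty)$ has $(K_0,[1])=(\Z,2)$, and $M_2(\cO_3)$ has
$(K_0,[1])=(\Z/2\Z,0)$. By Theorem \ref{thm:osc}, neither comes from a system
with the open set condition or from a system of distinct injective affine
maps. By Theorem \ref{thm:all}, both come from systems of proper contractions.
In particular, thinness cannot be omitted from Theorem \ref{thm:K}.

\end{document}
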